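\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SO}{\operatorname{SO}}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\title[Sums of three polygonal numbers]{Almost universal sums of three polygonal numbers and conjectures of Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when every sufficiently large integer is a sum of three classical polygonal numbers of prescribed orders. Z.-W.~Sun conjectured that this is always so for three consecutive orders $m$, $m+1$, $m+2$. We show that the conjecture is false if $m\equiv 2\pmod{32}$ and all prime factors of $m-1$ are $1$ or $3$ modulo $8$, and true for every other $m$. We also prove his conjectures on writing large integers as an $m$-gonal number plus either two squares or a square and a triangular number.
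\end{abstract}
\maketitle

\section{Introduction and statement of results}

For an integer $m\ge3$, the \emph{$m$-gonal numbers} are the values of
\[
p_m(x):=(m-2)\frac{x(x-1)}2+x
\]
at $x\in\N_0$, and the \emph{generalized} $m$-gonal numbers are its values at $x\in\Z$. Cauchy proved Fermat's claim that $m$ summands of order $m$ suffice to represent every positive integer. Large integers need far fewer, as Legendre showed that five are then enough. Two are never enough, so three is the borderline case. Guy \cite{Guy} asked when three summands suffice, and Sun \cite{Sun} studied this question for summands of different orders.

For\footnote{Vectors are printed in bold, and $y_j$ is the $j$-th entry of $\bm y$.} $\bm m\in\N_{\ge3}^3$, put
\[
r_{\bm m}(n):=\#\left\{\bm x\in\N_0^3:\ p_{m_1}(x_1)+p_{m_2}(x_2)+p_{m_3}(x_3)=n\right\},
\]
and call $\bm m$ \emph{almost universal} if $r_{\bm m}(n)>0$ for all sufficiently large $n$. On the basis of computations, Sun \cite[Remark 1.6 and Conjecture 1.3 (i)]{Sun} predicted the following for $m\ge3$.
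\begin{enumerate}[label=\rm(\Alph*)]
\item The triple $(m,m+1,m+2)$ is always almost universal.
\item The triple $(4,4,m)$ is almost universal if $m\not\equiv2,4\pmod 8$.
\item The triple $(3,4,m)$ is almost universal if and only if $m\not\equiv2\pmod{32}$.
\end{enumerate}

The basic tool for such questions is the work of Duke \cite{Duke} and of Duke and Schulze-Pillot \cite{DSP}, which gives equidistributed representations outside of finitely many square classes. The difficulty is to decide what happens inside these classes. This was done for weighted sums of squares and triangular numbers by Kane and Sun \cite{KS}, Chan and Oh \cite{CO}, and Chan and Haensch \cite{CH}. The closest work to ours is that of Haensch and Kane \cite{HK} on three generalized polygonal numbers of one order, to which Man and Mehta \cite{MM} added weights. Haensch \cite{Haensch} treated ternary quadratic polynomials of odd prime power conductor, and Wu \cite{Wu} treated two weighted squares together with a generalized $(p^k+2)$-gonal number. In these classifications the variables run through $\Z$.

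In this paper the three orders are arbitrary and the variables run through $\N_0$. We call $\bm m$ \emph{admissible} unless $4\mid m_1$ and $m_1\equiv m_2\equiv m_3\pmod 8$. A triple which is not admissible misses a residue class modulo $8$ (see Lemma \ref{lem:local}). Write $a_j:=m_j-2$, labelled so that $\ord_2(a_1)$ is maximal, and set
\[
D:=a_1a_2a_3,\qquad c:=\sum_{j=1}^3\frac{(a_j-2)^2}{a_j},\qquad A:=\frac{a_1a_2}4,\qquad B:=\frac{a_1a_3}4.
\]
Let $(\cdot,\cdot)_p$ be the Hilbert symbol. A squarefree positive divisor $\delta$ of $2D$ is an \emph{exceptional divisor} of $\bm m$ if the following two conditions hold.
\begin{enumerate}[label=\rm(E\arabic*)]
\item The congruence $\delta s^2\equiv Dc\pmod{8D}$ has a solution $s$.
\item Either $\delta\equiv7\pmod 8$, or $A$ and $B$ are even integers and
\[
(1+A,-\delta)_2=(1+B,-\delta)_2=(1+A+B,-\delta)_2=1.
\]
\end{enumerate}

\begin{theorem}\label{thm:main}
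Let $\bm m$ be admissible.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item We have $r_{\bm m}(n)\to\infty$ as $n\to\infty$ if and only if $\bm m$ has no exceptional divisor. In any case, $r_{\bm m}(n)\to\infty$ along those $n$ for which the squarefree part of $D(8n+c)$ is not an exceptional divisor.
\item If $\max_j m_j>10^7$, then $\bm m$ is almost universal if and only if it has no exceptional divisor.
\end{enumerate}
\end{theorem}

Part (2) is deduced from a criterion which holds for all triples. Call $(r,\ell)\in\N^2$ a \emph{test pair} for an exceptional divisor $\delta$ if every prime factor of $r$ divides $2D$ and
\[
\gcd(\ell,2D)=1,\qquad \delta r^2\ell^2\equiv Dc\pmod{8D},\qquad \left(\frac{-\delta}{\ell}\right)=-1.
\]
Call $\delta$ \emph{harmless} if for every test pair there exists $\bm y\in\N_0^3$ with
\begin{equation}\label{eqn:harmless}
\sum_{j=1}^3\frac{y_j^2}{a_j}=\frac{\delta r^2}{D},\qquad \ell y_j\equiv 2-a_j\pmod{2a_j}\quad(1\le j\le3).
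\end{equation}

\begin{theorem}\label{thm:criterion}
A triple is almost universal if and only if it is admissible and all of its exceptional divisors are harmless.
\end{theorem}

\begin{rem}
We know of no harmless exceptional divisor. The bound $10^7$ in Theorem \ref{thm:main} (2) may therefore be unnecessary, but we have not examined all triples below it. We also do not give a bound for the largest integer missed by an almost universal triple.
\end{rem}

Our first application settles (A) for every $m$.

\begin{corollary}\label{cor:consecutive}
Let $m\ge3$. The triple $(m,m+1,m+2)$ fails to be almost universal if and only if $m\equiv2\pmod{32}$ and every prime factor of $m-1$ is congruent to $1$ or $3$ modulo $8$. For these $m$, infinitely many positive integers are missed even by generalized polygonal numbers.
\end{corollary}

\begin{rem}
The counterexamples are $m=34,98,130,194,258,290,\dots$, and the first can be checked directly. If $n=p_{34}(x)+p_{35}(y)+p_{36}(z)$ and $U:=544(x+z)-511$, then
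\[
35904n+392089=U^2+136\left((66y-31)^2+2(32x-34z+1)^2\right).
\]
For every prime $\ell\equiv1019\pmod{35904}$ there is an $n\in\N$ for which the left-hand side is $\ell^2$. Suppose that this $n$ is represented. Then $\frac12(\ell-U)$ is positive and congruent to $5$ modulo $8$, so some prime $p\equiv5,7\pmod8$ divides it to an odd power. Since $\ord_p(\ell^2-U^2)$ is even, we get $p\mid\ell+U$. Hence $p=\ell\equiv3\pmod8$, a contradiction.
\end{rem}

The other two predictions are correct, and so is the converse of (B).

\begin{corollary}\label{cor:mixed}
Let $m\ge3$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item The triple $(4,4,m)$ is almost universal if and only if $m\not\equiv2,4\pmod8$.
\item The triple $(3,4,m)$ is almost universal if and only if $m\not\equiv2\pmod{32}$.
\end{enumerate}
\end{corollary}

Finally, we answer Guy's question for three classical polygonal numbers of the same order; compare \cite{HK} for generalized ones.

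\begin{corollary}\label{cor:equal}
For $m\ge3$, the triple $(m,m,m)$ is almost universal if and only if $4\nmid m$ and $m\not\equiv2\pmod{12}$.
\end{corollary}

The obstruction behind these results is the spinor obstruction of Kneser \cite{Kneser} and Schulze-Pillot \cite{SP}, in the primitive form studied by Earnest, Hsia, and Hung \cite{EHH}. We write it as a product of local symbols, as do Colliot-Th\'el\`ene and Xu \cite{CX}. For polygonal numbers of any orders, the single formula \eqref{eqn:pivot} makes these symbols explicit.

In Section \ref{sec:cosets}, we pass from polygonal numbers to a lattice coset and solve the local equations. Section \ref{sec:spinor} introduces the local symbols, which are evaluated in Section \ref{sec:local}. In Section \ref{sec:global}, we use Duke's theorem to find representations in a given cone. Theorems \ref{thm:main} and \ref{thm:criterion} are proved in Section \ref{sec:proof}, and the corollaries in Section \ref{sec:cor}.

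\section{Polygonal numbers and lattice cosets}\label{sec:cosets}

Equip $V:=\Q^3$ with the quadratic form $Q(\bm y):=\sum_j y_j^2/a_j$, and define
\[
X:=\left\{\bm y\in\Z^3:\ y_j\equiv2-a_j\pmod{2a_j}\text{ for }1\le j\le3\right\}.
\]
The substitution $y_j=2a_jx_j+2-a_j$ identifies $\Z^3$ with $X$ and gives
\[
Q(\bm y)=8\sum_{j=1}^3p_{m_j}(x_j)+c.
\]
For integral $x_j$, we have
\begin{equation}\label{eqn:signs}
y_j\ge0\ \Longrightarrow\ x_j\ge0\ \Longrightarrow\ y_j\ge2-a_j.
\end{equation}
From now on, $T=8n+c$ with $n\in\Z$ and $T>0$. We write $TD=\delta s^2$ with $\delta,s\in\N$ and $\delta$ squarefree.

Let $X_p$ be the closure of $X$ in $\Z_p^3$, and let $X(T)$ and $X_p(T)$ be the subsets of $X$ and $X_p$ on which $Q=T$. Put $\ord_p(\bm y):=\min_j\ord_p(y_j)$ and
\[
X_p^*(T):=\left\{\bm y\in X_p(T):\ \ord_p(\bm y)\le\ord_p(4)\right\}.
\]
If $p\nmid2D$, then $X_p=\Z_p^3$ is a unimodular lattice. It therefore has a basis in which
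\begin{equation}\label{eqn:split}
Q=\xi\eta+u\zeta^2\qquad\left(u\in\Z_p^\times\right).
\end{equation}

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item Suppose that $p$ is odd and $p\mid a_j$, or that $p=2$ and $a_j\not\equiv2\pmod4$. Then $p_{m_j}(\Z_p)=\Z_p$ and $X_p^*(T)=X_p(T)$.
\item If $\bm m$ is admissible, then $X_p^*(T)\ne\emptyset$ for all $p$ and $T$.
\item If $\bm m$ is not admissible, then $r_{\bm m}$ vanishes on a residue class modulo $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p$ is odd, or if $p=2$ and $4\mid a_j$, then $p_{m_j}(x)\equiv x$ modulo $p\Z_p[x]$, and Hensel's lemma applies. If $p=2$ and $a_j$ is odd, then $y_j$ runs through $\Z_2^\times$, and $8a_jn+(a_j-2)^2$ is the square of a unit for every $n\in\Z_2$. In each case $\ord_p(y_j)\le\ord_p(2)$ on $X_p$.

(2) and (3) For $p\nmid2D$, take $(1,T,0)$ in the coordinates \eqref{eqn:split}. By (1), it remains to treat $p=2$ when $a_j=2b_j$ with $b_j$ odd for all $j$. Then $X_2=4\Z_2^3$, $c\in8\Z_2$, and
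\begin{equation}\label{eqn:F}
F(\bm z):=\frac18Q(4\bm z)=\sum_{j=1}^3\frac{z_j^2}{b_j}\equiv\sum_{j=1}^3b_jz_j^2\pmod 8.
\end{equation}
The triple is not admissible exactly if all $b_j$ are congruent modulo $4$, and then $F$ misses $b_1+b_2+b_3+4$ modulo $8$. Otherwise we may assume that $b_1\equiv b_2\not\equiv b_3\pmod4$. The numbers $b_1$, $b_3$, $b_1+b_2$, $b_1+b_3$ cover all classes modulo $4$, and setting an unused variable equal to $2$ adds $4$. So every class modulo $8$ is represented with some $z_j$ odd. By Hensel's lemma, $F$ represents every element of $\Z_2$ primitively.
\end{proof}

We assume in Sections \ref{sec:spinor}--\ref{sec:proof} that $\bm m$ is admissible.

\section{Basic facts on spinor norms}\label{sec:spinor}

We refer to \cite{OMeara} for background. Let $G:=\SO(V)$, and let $\theta$ be the spinor norm, so that the reflection in a vector $\bm w$ has spinor norm $Q(\bm w)$ modulo squares.

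Suppose that $\bm y,\bm y'\in\Q_p^3$ and $Q(\bm y)=Q(\bm y')=T$. By Witt's theorem, $g\bm y=\bm y'$ for some $g\in G(\Q_p)$. The form on $\bm y^\perp$ is a multiple of $\xi^2+\delta\eta^2$. Hence the spinor norms of the stabilizer of $\bm y$ are the nonzero values of $\xi^2+\delta\eta^2$, and
\[
[\bm y,\bm y']_p:=(\theta(g),-\delta)_p\in\{\pm1\}
\]
does not depend on $g$. We have
\begin{equation}\label{eqn:cocycle}
[\bm y,\bm y'']_p=[\bm y,\bm y']_p\,[\bm y',\bm y'']_p.
\end{equation}
For rational vectors we may take $g\in G(\Q)$. Then $\theta(g)>0$, and Hilbert reciprocity gives
\begin{equation}\label{eqn:reciprocity}
\prod_p[\bm y,\bm y']_p=1\qquad(\bm y,\bm y'\in V).
\end{equation}

\begin{lemma}\label{lem:pivot}
Let $\bm y,\bm y'\in X_p(T)$, and put $u_j:=(y_j-y_j')/(2a_j)\in\Z_p$. For $1\le i\le3$, we have
\begin{equation}\label{eqn:pivot}
[\bm y,\bm y']_p=(\Phi_i,-\delta)_p,\qquad\text{where}\quad\Phi_i:=\left(\frac{y_i+y_i'}2\right)^2+a_i\sum_{j\ne i}a_ju_j^2,
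\end{equation}
provided that $\Phi_i\ne0$.
\end{lemma}

\begin{proof}
Let $\tau$ change the sign of the $i$-th coordinate. This is a reflection of spinor norm $a_i$. The vector $\bm w:=\tau\bm y-\bm y'$ satisfies $a_iQ(\bm w)=4\Phi_i$, and the reflection in $\bm w$ sends $\tau\bm y$ to $\bm y'$. Take for $g$ the product of the two reflections.
\end{proof}

\section{Evaluating the local symbols}\label{sec:local}

\subsection{The odd primes}

\begin{lemma}\label{lem:odd}
Let $p$ be odd.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item If $p\mid D$, then $[\bm y,\bm y']_p=1$ for all $\bm y,\bm y'\in X_p(T)$.
\item If $p\nmid D\delta$, then $\SO(X_p)$ acts transitively on $X_p^*(T)$. For all $\bm y,\bm y'\in\Q_p^3$ with $Q(\bm y)=Q(\bm y')=T$, we have
\[
[\bm y,\bm y']_p=\left(\frac{-\delta}p\right)^{\ord_p(\bm y)-\ord_p(\bm y')}.
\]
\item If $p\nmid D$ and $p\mid\delta$, then $[\bm y,\bm y']_p=-1$ for some $\bm y,\bm y'\in X_p^*(T)$.
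\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p\mid a_i$, then $y_i\equiv y_i'\equiv2\pmod p$. So $\Phi_i\equiv4\pmod p$ is a square.

For the other parts, we use the coordinates \eqref{eqn:split}. The rotation $g_\lambda(\xi,\eta,\zeta):=(\lambda\xi,\lambda^{-1}\eta,\zeta)$ has spinor norm $\lambda$.

(2) Let $\bm w\in\Z_p^3$ be primitive. The isotropic vectors span the reduction modulo $p$, so there is an isotropic $\bm e\in\Z_p^3$ with $Q(\bm w+\bm e)=Q(\bm w)+1$. Then $\bm w-Q(\bm w)\bm e$ and $\bm e$ span a hyperbolic plane, which splits off. Hence an isometry of $\Z_p^3$ maps $\bm w$ to $(1,Q(\bm w),0)$. Changing the sign of $\zeta$ if necessary, we may take it to be a rotation. This proves the transitivity.

If $\ord_p(\bm y)=k$, then it follows that $\SO(X_p)$ moves $\bm y$ to
\[
p^k\left(1,p^{-2k}T,0\right)=g_{p^k}(1,T,0).
\]
The spinor norms of $\SO(X_p)$ are units modulo squares \cite[92:5]{OMeara}, which gives the formula.

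(3) Take $\bm y=(1,T,0)$ and $\bm y'=g_\lambda\bm y$, where $\lambda$ is a nonsquare unit.
\end{proof}

\subsection{The prime two}

\begin{lemma}\label{lem:two}
If $\delta$ satisfies {\rm(E2)}, then $[\bm y,\bm y']_2=1$ for all $\bm y,\bm y'\in X_2(T)$. Otherwise $[\bm y,\bm y']_2=-1$ for some $\bm y,\bm y'\in X_2^*(T)$.
\end{lemma}

\begin{proof}
The character $\psi:=(\,\cdot\,,-\delta)_2$ is trivial exactly if $\delta\equiv7\pmod8$, and then there is nothing to prove. We thus assume that $\psi$ is nontrivial.

\smallskip\noindent\emph{Case 1: $A$ and $B$ are even integers.}
Then $4\mid a_1$, so $y_1+y_1'\equiv4\pmod8$ and
\[
\tfrac14\Phi_1\equiv1+Au_2^2+Bu_3^2\pmod8.
\]
This is $1$, $1+A$, $1+B$, or $1+A+B$ modulo $8$, according to the parities of $u_2$ and $u_3$. By Lemma \ref{lem:local} (1), we may prescribe $x_2,x_3\in\Z_2$ freely. So all four parities occur, and the claim follows from \eqref{eqn:pivot}.

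In the remaining cases (E2) fails, and we must find a symbol equal to $-1$.

\smallskip\noindent\emph{Case 2: all $a_j\equiv2\pmod4$.}
The form $F$ in \eqref{eqn:F} represents all of $\Z_2$. The reflection in any $\bm z\in\Z_2^3$ with $\ord_2(F(\bm z))\le1$ preserves $\Z_2^3$, and hence $X_2^*(T)$. Products of two such reflections attain every spinor norm. So one of them, say $g$, has $\psi(\theta(g))=-1$, and we take $\bm y'=g\bm y$.

\smallskip\noindent\emph{Case 3: all other triples.}
Since $A$ or $B$ is not an even integer, $\ord_2(a_1)+\min_j\ord_2(a_j)\le2$. So no $a_j$ is divisible by $8$, and one of them is odd. Relabel so that $a_3$ is odd, and so that $a_1\equiv2\pmod4$ if this holds for any $a_j$. By Lemma \ref{lem:local} (1), we have $X_2^*(T)=X_2(T)$ and may prescribe $x_1$ and $x_2$ freely. We may also change the sign of $y_3$. By \eqref{eqn:pivot} with $i=1$,
\begin{equation}\label{eqn:flip}
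[\bm y,(y_1,y_2,-y_3)]_2=\psi\left(a_1\left(\frac{y_1^2}{a_1}+\frac{y_3^2}{a_3}\right)\right)
\end{equation}
whenever the argument is nonzero.

Suppose first that $a_1\equiv2\pmod4$, and assume that all symbols equal $1$. Taking $y_1=0$ in \eqref{eqn:flip} gives $\psi(a_1a_3)=1$. For any $u_1$ and $u_2$ we can arrange that $y_3\equiv y_3'\pmod4$, and then
\[
\Phi_3\equiv1+a_1a_3u_1^2+a_2a_3u_2^2\pmod8.
\]
The choice $(u_1,u_2)=(1,0)$ gives $\psi(1+a_1a_3)=1$. If $\ord_2(a_2)$ is $0$ or $2$, then the choice $(0,2)$ or $(0,1)$, respectively, gives $\psi(5)=1$. If $\ord_2(a_2)=1$, then $T\in\Z_2^\times$ and $\ord_2(D)=2$, so $\delta$ is odd and again $\psi(5)=1$. Since $a_1a_3\equiv2\pmod4$, the numbers $a_1a_3$, $1+a_1a_3$, and $5$ generate $\Q_2^\times$ modulo squares. Hence $\psi$ is trivial, a contradiction.

Otherwise each $a_j$ equals $b_j$ or $4b_j$ with $b_j$ odd, and $y_j^2/a_j\equiv b_j\pmod8$ on $X_2$. Therefore
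\[
\delta+1\equiv b_1b_2b_3(b_1+b_2+b_3)+1\equiv(b_1+b_3)(b_2+b_3)\pmod8.
\]
As $\delta\not\equiv7\pmod8$, we get $b_1+b_3\equiv2\pmod4$ and $\delta\equiv3\pmod8$. Thus $\psi(\lambda)=(-1)^{\ord_2(\lambda)}$, and \eqref{eqn:flip} equals $-1$.
\end{proof}

\section{Representations in a cone}\label{sec:global}

The group $G$ is the projective unit group of a definite quaternion algebra over $\Q$, and $\theta$ is induced by the reduced norm. Let $\A$ be the adele ring of $\Q$. The quotient $G(\Q)\backslash G(\A)$ is compact, and $\theta(G(\Q))$ consists of all positive square classes. The image $G^+$ of the adelic norm one group is the kernel of $\theta:G(\A)\to\A^\times/\A^{\times2}$. See \cite{Voight} for these facts.

A \emph{homogeneous toral set} is a subset $H(\Q)\backslash H(\A)g$ of $G(\Q)\backslash G(\A)$, where $H$ is a maximal $\Q$-torus and $g\in G(\A)$. The Haar measure of $H(\A)$ gives it a probability measure. Its discriminant is defined in \cite[\S4]{ELMV} in terms of the Lie algebras of the tori $g_v^{-1}Hg_v$. Identify the Lie algebra of $G$ with $V$, so that the Killing form is proportional to $Q$. If the Lie algebra of $g_p^{-1}Hg_p$ is spanned by $\bm y_p$, then the discriminant is
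\begin{equation}\label{eqn:disc}
\asymp\prod_p p^{\ord_p(Q(\bm y_p))-2\ord_p(\bm y_p)},
\end{equation}
with constants depending only on $V$. The archimedean factor is absorbed in the constants because $G(\R)$ is compact. We need the following form of Duke's theorem.

\begin{theorem}[{\cite[Theorem 4.6]{ELMV}}]\label{thm:Duke}
For a sequence of homogeneous toral sets whose discriminants tend to infinity, every weak-$*$ limit of the associated measures is a $G^+$-invariant probability measure.
\end{theorem}

The next proposition is a version for cosets of the theorem of Duke and Schulze-Pillot \cite{DSP}.

\begin{proposition}\label{prop:global}
Let $\mathcal C\subset\R^3$ be a nonempty open cone, and let $T$ be sufficiently large in terms of $\bm m$ and $\mathcal C$. Suppose that there exist $\bm z\in V$ with $Q(\bm z)=T$ and $\bm y_p\in X_p^*(T)$ for all $p$ such that
\begin{equation}\label{eqn:product}
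\prod_p[\bm z,\bm y_p]_p=1.
\end{equation}
Then $X(T)\cap\mathcal C\ne\emptyset$.
\end{proposition}

\begin{proof}
Fix $\bm e\in\mathcal C$ with $Q(\bm e)=1$. Let $\mathcal K$ be the compact open group of finite adelic points of $G$ preserving every $X_p$, and set
\[
\mathcal U:=\{u\in G(\R):u\bm e\in\mathcal C\}\times\mathcal K,\qquad \mathcal N:=G(\Q)\mathcal KG^+.
\]
As $G^+$ contains $G(\R)$ and all commutators, $\mathcal N$ is an open normal subgroup of $G(\A)$. By compactness it has finite index $I$. The image $[\mathcal N]$ of $\mathcal N$ in $G(\Q)\backslash G(\A)$ is compact and open. It is therefore covered by finitely many right $G^+$-translates of the open image $[\mathcal U]$ of $\mathcal U$.

Given $T$ as in the statement, put $\bm y_\infty:=\sqrt T\bm e$. By Witt's theorem and Lemma \ref{lem:odd} (2), there exists $g\in G(\A)$ with $g_v\bm y_v=\bm z$ at every place $v$. Let $H$ be the stabilizer of $\bm z$, and let $\mu_T$ be the measure on $H(\Q)\backslash H(\A)g$. Since $\bm y_p\in X_p^*(T)$, the discriminant is $\asymp T$ by \eqref{eqn:disc}.

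By \eqref{eqn:product} and class field theory, $\theta(g)$ is the product of a rational number and the norm of an idele of $\Q(\sqrt{-\delta})$. The real place shows that the rational number is positive. Hence $\theta(g)\in\theta(G(\Q))\theta(H(\A))$, and so $hg\in\mathcal N$ for some $h\in H(\A)$. The set of such $h$ is a coset of $H(\A)\cap\mathcal N$, whence $\mu_T([\mathcal N])\ge1/I$.

Every weak-$*$ limit of the $\mu_T$ as $T\to\infty$ thus gives positive mass to $[\mathcal N]$. By Theorem \ref{thm:Duke}, it gives positive mass to the open set $[\mathcal U]$. It follows that $\mu_T([\mathcal U])>0$ for all large $T$ in question. So $\gamma hg=u\in\mathcal U$ for some $\gamma\in G(\Q)$ and $h\in H(\A)$. The rational vector $\gamma\bm z$ equals $u_v\bm y_v$ at every place, and therefore lies in $X(T)\cap\mathcal C$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:criterion}}\label{sec:proof}

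\subsection{The exceptional square classes}

For an exceptional divisor $\delta$, the symbol $\chi(\ell):=(\frac{-\delta}\ell)$ defines an odd character of $(\Z/8D\Z)^\times$. Test pairs therefore exist: write a positive solution of (E1) as $r\ell$, and replace the class of $\ell$ by its negative if necessary.

\begin{lemma}\label{lem:dichotomy}
Let $(r,\ell_0)$ be a test pair for an exceptional divisor $\delta$, and put $t:=\delta r^2/D$. Then at least one of the following holds.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item We have $X(t\ell^2)=\emptyset$ for every prime $\ell\equiv-\ell_0\pmod{8D}$.
\item We have $X(t\ell^2)\subset\ell\Z^3$ for every prime $\ell\equiv\ell_0\pmod{8D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\bm y'\in X(t\ell'^2)$ for a prime $\ell'\equiv-\ell_0\pmod{8D}$. Let $\ell\equiv\ell_0\pmod{8D}$ be prime, let $\bm y\in X(t\ell^2)$, and set $\bm z:=-\frac{\ell}{\ell'}\bm y'$.

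For $p\mid2D$ we have $\bm z\in X_p(t\ell^2)$, so $[\bm y,\bm z]_p=1$ by Lemmas \ref{lem:odd} (1) and \ref{lem:two}. For $p\nmid2D$ we use Lemma \ref{lem:odd} (2). The symbol is $1$ if $p\ne\ell,\ell'$, since both vectors are then primitive at $p$. It is also $1$ if $p=\ell'$, since $\chi(\ell')=1$. Finally, $\ord_\ell(\bm z)=1$ and $\chi(\ell)=-1$. So \eqref{eqn:reciprocity} shows that $\ord_\ell(\bm y)$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(1)}]
Let $T=8n+c$, and suppose that the squarefree part $\delta$ of $TD$ is not an exceptional divisor. Lemma \ref{lem:local} (2) provides $\bm y_p\in X_p^*(T)$ for every $p$. The Hasse--Minkowski theorem then provides $\bm z\in V$ with $Q(\bm z)=T$.

Since (E1) holds, either some prime $p\nmid2D$ divides $\delta$ or (E2) fails. By Lemma \ref{lem:odd} (3) or Lemma \ref{lem:two}, together with \eqref{eqn:cocycle}, we can change one $\bm y_p$ so that \eqref{eqn:product} holds. Apply Proposition \ref{prop:global} to any fixed number of disjoint open cones in $\R_{>0}^3$. By \eqref{eqn:signs}, we obtain $r_{\bm m}(n)\to\infty$ along these $n$.

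If there is an exceptional divisor, then Lemma \ref{lem:dichotomy} gives infinitely many $n$ with $r_{\bm m}(n)\le\#\{\bm y\in\Z^3:Q(\bm y)=t\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Admissibility is necessary by Lemma \ref{lem:local} (3). Suppose that $\bm m$ is almost universal, and let $(r,\ell_0)$ be a test pair for an exceptional divisor. Then alternative (2) of Lemma \ref{lem:dichotomy} holds. For a large prime $\ell\equiv\ell_0\pmod{8D}$, a representation of $\frac18(t\ell^2-c)$ thus gives a vector $\ell\bm y\in X(t\ell^2)$ with $\bm y\in\Z^3$. By \eqref{eqn:signs}, we have $\ell y_j\ge2-a_j>-\ell$. So $\bm y\in\N_0^3$, and it satisfies \eqref{eqn:harmless}.

Conversely, assume that all exceptional divisors are harmless. By Theorem \ref{thm:main} (1), we need only treat large $T=\delta r^2\ell^2/D$, where $\delta$ is exceptional, $r$ is composed of primes dividing $2D$, and $\gcd(\ell,2D)=1$. If $\chi(\ell)=-1$, then \eqref{eqn:harmless} gives the nonnegative vector $\ell\bm y\in X(T)$.

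If $\chi(\ell)=1$, apply \eqref{eqn:harmless} to a test pair $(r,\ell')$ with $\ell'\equiv-\ell\pmod{8D}$. This gives $\bm z:=-\ell\bm y\in X(T)$, with $\ord_p(\bm z)=\ord_p(\ell)$ for all $p\nmid2D$. For any choice of $\bm y_p\in X_p^*(T)$, Lemmas \ref{lem:odd} and \ref{lem:two} yield
\[
\prod_p[\bm z,\bm y_p]_p=\prod_{p\nmid2D}\chi(p)^{\ord_p(\ell)}=\chi(\ell)=1.
\]
Proposition \ref{prop:global} with $\mathcal C=\R_{>0}^3$ completes the proof.
\end{proof}

\begin{rem}
The sign condition in \eqref{eqn:harmless} matters. For $\bm m=(4,9,9)$, take $\delta=7$ and $r=2$, so that $t=\frac27$. For $\ell\equiv9\pmod{14}$ we have $(0,\ell,\ell)\in X(t\ell^2)$. So Lemma \ref{lem:dichotomy} gives $X(t\ell^2)=\{(0,-\ell,-\ell)\}$ for primes $\ell\equiv5\pmod{14}$. If $\ell>5$, then $\frac1{28}(\ell^2-25)$ is represented by generalized polygonal numbers but not by classical ones.
\end{rem}

\subsection{Bounding the triples with a harmless divisor}

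Theorem \ref{thm:main} (2) follows from Theorem \ref{thm:criterion} and the next proposition.

\begin{proposition}\label{prop:bound}
If $\max_jm_j>10^7$, then no exceptional divisor is harmless.
\end{proposition}

\begin{proof}
Suppose that $\delta$ is harmless. Let $a:=a_k$ be the largest $a_j$, let $\sigma:=\sum_j1/a_j$, and let $K$ be the denominator of $c$. Since $c-4\sigma\in\Z$, we have $1/K\le4\sigma$.

We first choose $r$ as small as possible. Set $t:=\prod_{p\mid2D}p^{e_p}$, where $e_p:=\ord_p(c)$ if $c\notin8\Z_p$. If $c\in8\Z_p$, let $e_p$ be whichever of $\ord_p(8)$ and $\ord_p(8)+1$ has the parity of $\ord_p(\delta D)$. For a positive solution $s$ of (E1), the quotient $\delta s^2/(Dt)$ is a rational square. It is a unit at every $p$ with $c\notin8\Z_p$. By the Chinese remainder theorem, $t\ell^2\in c+8\Z$ for some $\ell\in\N$ coprime to $2D$. In particular $Dt$ is an integer, and so $t=\delta r^2/D$ with $r\in\N$ composed of primes dividing $2D$.

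Let $\mathcal L$ be the set of $\ell\in(\Z/8D\Z)^\times$ with $t\ell^2\in c+8\Z$. Call $\bm y\in\Z^3$ a \emph{solution for $\ell$} if $Q(\bm y)=t$ and $\ell\bm y\in X$. Every $\ell\in\mathcal L$ with $\chi(\ell)=-1$ has a nonnegative solution. As $\chi$ is odd, every $\ell\in\mathcal L$ has a solution. Comparing $\ell$ with $\ell\lambda^{-1}$, we obtain the following.
\begin{enumerate}
\item[$(*)$] If $\bm y$ is a solution, $\lambda\in(\Z/8D\Z)^\times$, and $t(\lambda^2-1)\in8\Z$, then there is a solution $\bm y'$ with $y_j'\equiv\lambda y_j\pmod{2a_j}$ for all $j$.
\end{enumerate}
When using $(*)$, we specify $\lambda$ at one prime and take it to be $1$ at the others. Let $R$ be the product of the odd primes with $e_p=1$. Then $\gcd(R,K)=1$ and
\begin{equation}\label{eqn:t}
t=2^{\max(e_2,0)}\frac RK\le\frac{16R}K.
\end{equation}

\smallskip\noindent\emph{Step 1: $t<a/9$.}
Put $R_j:=R/\gcd(R,a_j)$, and let $i$ and $h$ be the other two indices. If $p\mid R_j$, then $p\mid a_ia_h$ and $1/a_i+1/a_h\in\Z_p$. Hence $p$ divides both $a_i$ and $a_h$, and $p^2\mid a_i+a_h$. Thus $R_j\le\sqrt{2a}$, and
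\[
t\le64R\sigma\le64(R_1+R_2+R_3)\le192\sqrt{2a}<\frac a9.
\]
Every solution therefore has $|y_k|<a/3$. So the values of $y_k/(2a)$ for any two solutions differ by less than $\frac13$.

\smallskip\noindent\emph{Step 2: $a\mid4K$.}
Suppose that $p$ is odd and $v:=\ord_p(a)>\ord_p(K)$. Then $(*)$ applies to every unit $\lambda\equiv1\pmod{p^{v-1}}$ at $p$. As $p\nmid y_k$, the resulting values of $y_k'/(2a)$ include at least $p-1$ points of a coset of $\frac1p\Z/\Z$ in $\R/\Z$. Two of them are at distance at least $\frac13$, contrary to Step 1.

If $v:=\ord_2(a)\ge\ord_2(K)+3$, then $(*)$ applies to $\lambda=1+2^{v-1}$ at $2$. As $y_k\equiv2\pmod4$, this shifts $y_k/(2a)$ by $\frac12$ modulo $1$, which is again impossible.

Hence $a\mid4K$. It follows that $\gcd(R,a)=1$, so $R=R_k\le\sqrt{2a}$. Now \eqref{eqn:t} gives $t\le64\sqrt{2/a}<1$.

\smallskip\noindent\emph{Step 3: there is only one active prime.}
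Here $p$ is called \emph{active} if it is an odd prime factor of $D$, or if $p=2$ and $4\mid a_1$. For such $p$, the sets $X_p$ and $-X_p$ are disjoint.

Suppose that there are at least two active primes. Choose one of them, $p$, with $p\mid R$ if $R>1$, and apply $(*)$ with $\lambda=-1$ at $p$. Then $\bm y'\ne\pm\bm y$, so
\[
\alpha:=\tfrac14Q(\bm y-\bm y')>0,\qquad\beta:=\tfrac14Q(\bm y+\bm y')>0,\qquad\alpha+\beta=t.
\]
The congruences in $(*)$ show that $\beta\in\Z_p$ and that $\alpha\in\Z_q$ for all primes $q\ne p$. If $R>1$, then $t\in\Z_p$, so $\alpha\in\N$, contradicting $t<1$. So $R=1$. Since $Kt\in\Z$, we have $K\alpha\beta\in\N$, and therefore
\[
\frac2{\sqrt K}\le2\sqrt{\alpha\beta}\le t\le\frac{16}K.
\]
This gives $K\le64$, contradicting Step 2.

Since $a$ has an active prime factor, there is exactly one active prime $p$, and $p\mid a$. The prime factors of $R$ are active and do not divide $a$, so $R=1$.

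\smallskip\noindent\emph{Step 4: the sign.}
Take $\ell\in\mathcal L$ with $\chi(\ell)=-1$, and let $\bm y$ be a nonnegative solution for $\ell$. Then
\[
0<y_k\le\sqrt{ta},\qquad\ell y_k\equiv2-a\pmod{2a}.
\]

If $p=2$, then all $a_j$ are powers of two, $\delta\in\{1,2\}$, and $t=1/K\le4/a$. As $y_k$ is even, we get $y_k=2$. Thus $\ell\equiv1-a/2\equiv1\pmod8$ and $\chi(\ell)=1$, a contradiction.

If $p$ is odd, then $4\nmid a_1$, so (E2) forces $\delta=p\equiv7\pmod8$. We have $a=p^v$ or $a=2p^v$, with $p^v\mid K$. If $c\in8\Z_2$, then the number of odd $a_j$ is even, so $\ord_2(D)$ is odd and $e_2=3$. Hence $e_2\le3$ in all cases, and $t\le8p^{-v}$. If $a=p^v$, then $y_k$ is odd and $y_k^2\le8$. If $a=2p^v$, then $4\mid y_k$ and $y_k^2\le16$. So $y_k\in\{1,4\}$, and $\ell y_k\equiv2\pmod p$ gives
\[
\chi(\ell)=\left(\frac\ell p\right)=\left(\frac2p\right)=1.
\]
This contradiction proves the proposition.
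\end{proof}

\section{Proof of Corollaries \ref{cor:consecutive}, \ref{cor:mixed}, and \ref{cor:equal}}\label{sec:cor}

By (E1), every odd prime factor of an exceptional divisor $\delta$ divides both $D$ and $Dc$. An odd prime dividing exactly one $a_j$ does not divide $Dc$. Hence, if no odd prime divides two of the $a_j$, then
\begin{equation}\label{eqn:coprime}
\delta\in\{1,2\}\qquad\text{and, by (E2),}\qquad A,B\in2\Z.
\end{equation}
This applies to the first two corollaries. In each proof we find the exceptional divisors and show that they are not harmless. Theorem \ref{thm:criterion} then gives the result.

\begin{proof}[Proof of Corollary \ref{cor:consecutive}]
The triple is admissible. With $k:=m-1$, the $a_j$ are $k-1$, $k$, $k+1$ in some order, and
\[
D=k^3-k,\qquad Dc=(3k-12)D+4\left(3k^2-1\right).
\]
One $a_j$ is odd, so by \eqref{eqn:coprime} an exceptional divisor can exist only if $8\mid a_1$. If $8\mid k$, then (E1) gives $\delta s^2\equiv-4\pmod{32}$, which is impossible for $\delta\in\{1,2\}$.

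Let $k\equiv\pm1\pmod8$. Then $16\mid D$ and $Dc\equiv8\pmod{16}$. So $\delta=2$ and $s=2\ell$, and (E1) becomes
\[
\ell^2\equiv\frac{(3k-12)D}8+\frac{3k^2-1}2\pmod D.
\]
The right-hand side is odd, and it is $1$ modulo $8$ exactly if $64\mid D$, that is, if $k\equiv\pm1\pmod{32}$. It is $1$ modulo each odd prime factor of $k^2-1$, and $-\frac12$ modulo each prime factor of $k$. The congruence is thus solvable exactly if $k\equiv\pm1\pmod{32}$ and all prime factors of $k$ are $1$ or $3$ modulo $8$. The latter condition excludes $k\equiv-1\pmod{32}$.

For these $k$ we have $8\mid A$ and $8\mid B$, so $\delta=2$ is exceptional. It has a test pair $(2,\ell)$, for which $t=8/D<1/k$. If $\bm y\in\Z^3$ and $\ell\bm y\in X$, then the coordinate of $\bm y$ belonging to $a_j=k$ is odd, so $Q(\bm y)\ge1/k$. Thus \eqref{eqn:harmless} has no solution even in $\Z^3$. By Lemma \ref{lem:dichotomy}, $X(T)$ is empty for infinitely many $T$.
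\end{proof}

\begin{rem}
Sun \cite[Conjecture 1.5]{Sun} also conjectured that for $m\ge3$ every $n\in\N_0$ has the form $p_{m+1}(x)+p_{m+2}(y)+p_{m+3}(z)+w$ with $x,y,z\in\N_0$ and $0\le w\le m-3$. For each $m$, this holds for all large $n$. The case $m=3$ is part of Corollary \ref{cor:consecutive}. For $m\ge4$, one can take $w\in\{0,1\}$ by Theorem \ref{thm:main} (1), since $D(8n+c)$ cannot be twice a square for two large consecutive $n$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:mixed}]
Put $a:=m-2$.

(1) The triple is admissible exactly if $m\not\equiv4\pmod8$. We have $D=4a$ and $Dc=4(a-2)^2$. By \eqref{eqn:coprime}, an exceptional divisor requires $4\mid a$. Then $\ord_2(Dc)=4<\ord_2(8D)$, so $\delta=1$, and $s=2(a-2)$ solves (E1). As $A=B=a/2$, condition (E2) holds exactly if $8\mid a$.

In that case $(4,a/2-1)$ is a test pair, with $t=4/a$. A nonnegative solution of \eqref{eqn:harmless} would have $y_1=2$. But then $\ell y_1=a-2\not\equiv2-a\pmod{2a}$.

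(2) The triple is admissible, with $D=2a$ and $Dc=2(a^2-3a+4)$. By \eqref{eqn:coprime}, an exceptional divisor requires $8\mid a$. Then $Dc\equiv8\pmod{16}$, so $\delta=2$ and $s=2\ell$, and (E1) becomes
\[
\ell^2\equiv1-\frac{3a}4+\frac{a^2}4\pmod{2a}.
\]
This is solvable exactly if $32\mid a$, and then (E2) holds as well. For $r=2$ we have $t=4/a<1$. In \eqref{eqn:harmless} the coordinate belonging to $a_j=1$ must be odd, so there is no solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equal}]
The triple is admissible exactly if $4\nmid m$. With $a:=m-2$, we have $D=a^3$ and $Dc=3a^2(a-2)^2$. As $\delta$ is squarefree, (E1) forces $s=as_0$, where
\[
\delta s_0^2\equiv3(a-2)^2\pmod{8a}.
\]
In particular $\delta\mid6$. If $a$ is odd, then (E2) fails. If $4\mid a$, then $\delta s_0^2\equiv12\pmod{32}$, so $\delta=3$ and $12\mid a$.

Conversely, let $12\mid a$. Then $\delta=3$ is exceptional, because $s=a(a-2)$ solves (E1) and $(\,\cdot\,,-3)_2$ is trivial on units. The pair $(2a,a/2-1)$ is a test pair, with $t=12/a$. A nonnegative solution of \eqref{eqn:harmless} would have all $y_j\equiv2\pmod4$, and so $\bm y=(2,2,2)$. But then $\ell y_1=a-2\not\equiv2-a\pmod{2a}$.
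\end{proof}

\end{document}
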